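\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CH}{\mathbb{CH}^{n+1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hm}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\dd}{\mathsf d}
\newcommand{\PP}{\mathsf P}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Entropy and the ideal boundary in $\CH$]{Entropy and the ideal boundary of minimal varieties in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
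We show that the Colding-Minicozzi entropy of every minimal submanifold of complex hyperbolic space of dimension at least two is, up to normalization, the $CR$-volume of its ideal boundary counted with multiplicity. Nothing is assumed at infinity, and finite entropy forces the boundary to be horizontal and rectifiable. We also derive asymptotic regularity from the regularity of a multiplicity one ideal boundary, and solve the asymptotic Plateau problem for horizontal cycles.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BB}, Bernstein and Bhattacharya proved two theorems about an $m$-dimensional minimal submanifold, $\Sigma$, of complex hyperbolic space, $\CH$, normalized to have sectional curvatures in $[-4,-1]$. Both assume that $\Sigma$ is weakly $C^2$-asymptotically regular and that its ideal boundary is horizontal; these terms are recalled in Section \ref{SiegelSec}. The first says that $\Sigma$ is then $C^1$-asymptotically regular and strongly asymptotically horizontal. The second identifies the Colding-Minicozzi entropy of $\Sigma$ with the $CR$-volume of its ideal boundary. In this article we prove the second theorem with no asymptotic hypothesis, and the first with hypotheses on the ideal boundary only.

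Throughout, $m\geq 2$, $k=m-1$, and $\Sigma$ is a stationary integral $m$-varifold in $\CH$ with weight measure $\|\Sigma\|$. Any properly immersed minimal submanifold is an example. The \emph{limit set}, $\Lambda(\Sigma)$, is the set of accumulation points of $\spt\Sigma$ in $\partial_\infty\CH$. Let $v(R)=|\Sp^k|\int_0^R\sinh^k$ be the volume of a ball in $\mathbb H^m$. The ratio
$$
\Theta_R(p)=\|\Sigma\|(B_R(p))/v(R)
$$
is non-decreasing in $R$, and we write $\Theta_\infty(p)\in[0,\infty]$ for its limit.

\begin{definition}[Multiplicity at infinity]
If $c$ is a geodesic ray ending at $\xi\in\partial_\infty\CH$, set
$$
\theta(\xi)=\lim_{R\to\infty}\limsup_{s\to\infty}\Theta_R(c(s))\in[0,\infty].
$$
The \emph{ideal boundary}, $\partial_\infty\Sigma$, is the set $\{\theta>0\}\subset\Lambda(\Sigma)$ weighted by $\theta$.
\end{definition}

The function $\theta$ counts the sheets of $\Sigma$ that arrive at $\xi$. It is Borel, and it does not depend on $c$, because two rays ending at $\xi$ converge to one another after a shift of parameter. Our first result concerns regular limit sets.

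\begin{thm}\label{main1}
Let $\Gamma\subset\partial_\infty\CH$ be a closed, embedded, horizontal $C^1$ submanifold of dimension $m-1$, and suppose that $\Lambda(\Sigma)=\Gamma$.
\begin{enumerate}
\item On each component of $\Gamma$, $\theta$ is a finite positive integer constant.
\item One has $\theta\equiv1$ on $\Gamma$ if and only if, outside a compact set, $\Sigma$ is a weakly $C^1$-asymptotically regular submanifold with multiplicity one.
\item If $\theta\equiv 1$ on $\Gamma$ and $\Gamma$ is $C^2$, then, outside a compact set, $\Sigma$ is weakly $C^2$-asymptotically regular, $C^1$-asymptotically regular and strongly asymptotically horizontal.
\end{enumerate}
\end{thm}

The second result compares the following two quantities.

\begin{definition}[Entropy \cite{CM,BBCH,BB}]
If $K(\tau,\rho)$ is the heat kernel of $\mathbb H^m$, then
$$
\lambda_{\mathbb{CH}}[\Sigma]=\sup_{p\in\CH,\ \tau>0}\int K(\tau,\dist(p,\cdot))\,d\|\Sigma\|.
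$$
\end{definition}

\begin{definition}[$CR$-volume]
Let $\Hm^k_p$ be the $k$-dimensional Hausdorff measure of the visual metric, $d_p$, that a point $p\in\CH$ induces on $\partial_\infty\CH$; see Section \ref{BallSec}. Set
$$
\lambda_{CR}[\partial_\infty\Sigma]=\sup_{p\in\CH}\int\theta\,d\Hm^k_p .
$$
\end{definition}

For a horizontal $C^1$ submanifold with multiplicity one, this is the $CR$-volume of \cite{BB,BBCR}. We call a subset of $\partial_\infty\CH$ \emph{horizontally $k$-rectifiable} if, up to an $\Hm^k_p$-null set, it is covered by countably many $d_p$-Lipschitz images of subsets of $\R^k$.

\begin{thm}\label{main2}
For every stationary integral $m$-varifold $\Sigma$ in $\CH$ and every $p\in\CH$,
$$
|\Sp^{m-1}|\,\Theta_\infty(p)=\int\theta\,d\Hm^{m-1}_p
\qquad\mbox{and}\qquad
|\Sp^{m-1}|\,\lambda_{\mathbb{CH}}[\Sigma]=\lambda_{CR}[\partial_\infty\Sigma]
$$
as identities in $[0,\infty]$. If $\Theta_\infty(p)<\infty$ for some $p$, and so in particular if the entropy is finite, then $\theta$ is an integer $\Hm_p^{m-1}$-almost everywhere, and $\{\theta>0\}$ is horizontally $(m-1)$-rectifiable and dense in $\Lambda(\Sigma)$.
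\end{thm}

Together, the two theorems show that a closed horizontal $C^1$ limit set of dimension $m-1$ forces finite entropy, and that the equality in \cite[Theorem 1.2]{BB} holds for weakly $C^1$-asymptotically regular minimal submanifolds. The proof also shows that every non-zero $\Sigma$ with $m>n+1$ has infinite entropy. The multiplicity cannot be omitted, even for smooth embedded $\Sigma$. Indeed, in a totally geodesic $\mathbb H^3$, the union of a spherical catenoid and the two planes with the same ideal circles has $\theta=2$ on its limit set.

\begin{remark}
Real hyperbolic space is totally geodesic in $\CH$, so both theorems apply to it. There the entropy formula is due to Bernstein \cite{Be} for submanifolds that are regular up to the ideal boundary; see also \cite{BK,Ng}. Regularity at infinity of area-minimizers in real hyperbolic space was proved by Hardt and Lin \cite{HL} and Lin \cite{Lin}. Jiang and Xie \cite{JX1,JX2} recently treated integral currents of any codimension with $C^{1,\alpha}$ boundary. Their mass bounds use the minimizing property, while Theorem \ref{main1}(1) uses only stationarity. Its closest relative is the theorem of Colding and Minicozzi \cite{CMconf} that sublinear height growth in Euclidean space forces Euclidean volume growth. We use their doubling principle, and their device of correcting a radial function by the square of the height.
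\end{remark}

We end with existence. Bangert and Lang \cite{BL} construct minimizers that are asymptotic to a given boundary in a weak sense, and \cite{BB} asks for solutions with enough asymptotic regularity. Anderson's method \cite{An} and Theorem \ref{main1} provide them for all closed horizontal $C^2$ submanifolds.

\begin{thm}\label{main3}
Let $\Gamma$ be an $(m-1)$-dimensional integral cycle in $\Sp^{2n+1}=\partial_\infty\CH$, with coefficients in $\mathbb Z$ or $\mathbb Z_2$, whose tangent planes are almost everywhere horizontal. There is a locally area-minimizing $\Sigma$ with $\partial\Sigma=\Gamma$ in the closed unit ball, $\Lambda(\Sigma)=\spt\Gamma$ and $\theta\,\Hm^{m-1}_o=\|\Gamma\|$, where $o$ is the center of the ball. If $\Gamma$ is a closed $C^1$ submanifold with multiplicity one, then every locally area-minimizing $\Sigma$ with this boundary and limit set has $\theta\equiv1$ on $\Gamma$.
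\end{thm}

We do not address regularity beyond $C^2$, or the regularity of individual sheets when $\theta\geq2$.

\section{Geometric background}

We recall two models of $\CH$, for which \cite{Go} is a reference, and construct the barriers used in both main proofs.

\subsection{The ball model}\label{BallSec}
Identify $\CH$ with the unit ball $\mathbb B\subset\mathbb C^{n+1}$, with center $o$ and boundary $\Sp=\Sp^{2n+1}$. Write $\rho_p=\dist(p,\cdot)$ and
$$
h_p(q)=\cosh\rho_p(q)=\frac{|1-\langle q,p\rangle|}{\sqrt{(1-|q|^2)(1-|p|^2)}}.
$$
The quotient $h_o/h_p$ extends continuously to $\Sp$, where it equals $P(p,\xi)=\sqrt{1-|p|^2}/|1-\langle\xi,p\rangle|$. The visual metrics are given by
$$
d_o(\xi,\eta)^2=2|1-\langle\xi,\eta\rangle|,\qquad d_p(\xi,\eta)^2=P(p,\xi)P(p,\eta)\,d_o(\xi,\eta)^2 .
$$
Thus $d_p$ is the pullback of $d_o$ by any automorphism taking $p$ to $o$, and $\Hm^k_p=P(p,\cdot)^k\Hm^k_o$. The Hausdorff dimension of $(\Sp,d_o)$ is $2n+2$. On a horizontal $C^1$ submanifold, $\operatorname{Im}\langle\xi,\eta\rangle=o(|\xi-\eta|^2)$, so $\Hm_o^k$ restricts to the usual volume.

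Let $a_p=\nabla\log h_p$, so that $|a_p|^2=1-h_p^{-2}$. The formula for the Hessian of $\rho_p$ gives
\begin{equation}\label{Hess}
\nabla^2\log h_p=g-a_p\otimes a_p+Ja_p\otimes Ja_p .
\end{equation}
For an $m$-plane $S$, let $\top$ and $\perp$ denote components relative to $S$, and put
$$
\Delta_Sf=\tr_S\nabla^2f,\qquad e_p(S)=m|a_p^\perp|^2+|(Ja_p)^\top|^2 .
$$
By \eqref{Hess},
\begin{align}
\Delta_Sh_p^{-s}&=sh_p^{-s}\big((s+1)|a_p^\top|^2-m-|(Ja_p)^\top|^2\big),\label{Power}\\
\Delta_Sh_p^{-k}&=-kh_p^{-k}\big(mh_p^{-2}+e_p\big).\label{Super}
\end{align}

\subsection{The Siegel model}\label{SiegelSec}
Let $\omega(z,z')=\operatorname{Im}(\bar z\cdot z')$. The Heisenberg group is $\N=\mathbb C^n\times\R$ with product $(z,t)(z',t')=(z+z',t+t'+\omega(z,z'))$. It carries the left-invariant form $\alpha=dt-\omega(z,dz)$ and the left-invariant distance $d_\N$ with $d_\N(0,(z,t))^2=\big||z|^2+2it\big|$. After choosing a point $\infty\in\Sp$, we have $\Sp=\N\cup\{\infty\}$ and $\CH=\N\times(0,\infty)$, with $o=(0,0,1)$,
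\begin{equation}\label{Siegel}
g=\frac{dy^2+|dz|^2}{y^2}+\frac{\alpha^2}{y^4},\qquad h_{(0,0,y')}(z,t,y)=\frac{\big||z|^2+y^2+y'^2+2it\big|}{2yy'} .
\end{equation}
Left translations and the dilations $(z,t,y)\mapsto(rz,r^2t,ry)$ are isometries. Let $\iota_{\xi,r}$ be translation by $\xi^{-1}$ followed by dilation by $1/r$, and let $\Sigma_{\xi,r}$ be the image of $\Sigma$ under it.

As $p\to\infty$, $a_p$ tends to the unit field $a_\infty=-y\partial_y$, and $Ja_\infty=\pm y^2\partial_t$. Formulas \eqref{Hess} and \eqref{Power} hold with $h_\infty=1/y$. With $\kappa=2/|1+|z|^2+2it|$, one has $(yh_o)^{-1}\to\kappa$ as $y\to0$, and $d_o(\xi,\eta)^2=\kappa(\xi)\kappa(\eta)d_\N(\xi,\eta)^2$.

Near $\N\times\{0\}$, the functions $(z,t,y^2)$ are smooth coordinates for the closed ball, which is the Bergman compactification of \cite{BB}. The functions $(z,t,y)$ are smooth coordinates for their modified Bergman compactification. A submanifold is \emph{$C^l$-asymptotically regular} if its closure in the first compactification is a $C^l$ submanifold with boundary that is transverse to $\Sp$. It is \emph{weakly} so if this holds in the second. In the former case, it is \emph{strongly asymptotically horizontal} if $\alpha$ vanishes on the tangent spaces of its closure at boundary points.

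A submanifold $\Gamma\subset\N$ is \emph{horizontal} if $\alpha$ vanishes on it. If $\Gamma$ is $C^1$ and $k$-dimensional, the $z$-projection, $\Pi_\xi$, of $T_\xi\Gamma$ is an isotropic plane. Integrating $dt=\omega(z,dz)$ along segments shows that
\begin{equation}\label{GammaBlowup}
\iota_{\xi_j,r_j}(\Gamma)\to\Pi_\xi\times\{0\}\quad\mbox{locally, whenever $\Gamma\ni\xi_j\to\xi$ and $r_j\to0$.}
\end{equation}
For an isotropic $k$-plane $\Pi\subset\mathbb C^n$, the set $\Pi^+=\Pi\times\{0\}\times(0,\infty)$ is a totally geodesic $\mathbb H^m$ on which $e_\infty=0$.

Call a function $\phi\in C^0(\bar{\mathbb B})\cap C^2(\mathbb B)$ \emph{admissible} if $|\nabla\phi|+|\nabla^2\phi|\leq Ch_o^{-1/2}$. By translating and dilating, one sees that $|\nabla\phi|+|\nabla^2\phi|\leq Cy$ on bounded subsets of $\N\times[0,\infty)$ when $\phi$ is smooth in $(z,t,y)$. In particular, smooth functions on $\bar{\mathbb B}$ are admissible.

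\subsection{Stationary varifolds}
We write $\int_\Sigma$ for integration against $\Sigma$, and $\Delta_\Sigma$ for $\Delta_S$ evaluated on its tangent planes. We use Allard's compactness, regularity and constancy theorems \cite{Al,Si}. Monotonicity of $\Theta_R$ follows, as in \cite{An}, from the fact that $(v/v')(\rho_p)\nabla\rho_p$ has divergence at least one on every $m$-plane. In particular, $\Theta_R\geq1$ on $\spt\Sigma$. The average
$$
F_R(\Sigma,p)=\frac1R\int_R^{2R}\Theta_s(p)\,ds
$$
is non-decreasing in $R$ and continuous in $(\Sigma,p)$.

We also use the maximum principle: a $C^2$ function $f$ with $\Delta_Sf(q)>0$ for all $S$ cannot have a local maximum on $\spt\Sigma$ at $q$. To see this, make the maximum strict by subtracting $\rho_q^4$, and test stationarity with $(f-f(q)+\epsilon)_+^2\nabla f$ near $q$.

\subsection{Barriers}
Put $N=2n+4$ and $c_\xi(s)=\tanh(s)\xi$. For $\xi\in\Sp$ and $0<r\leq1$, let $p=c_\xi(\log\frac1r)$ and define functions of $q$ by
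$$
\tau^2=\frac{h_o(p)}{h_oh_p}=\frac{1-|q|^2}{|1-\langle q,p\rangle|},\qquad b=(\tau h_p)^{-N}=\left(\frac{1-|p|^2}{|1-\langle q,p\rangle|}\right)^{N/2}.
$$
Here $r^2\leq1-|p|^2\leq4r^2$, and $|1-\langle q,p\rangle|$ is comparable to $r^2+|1-\langle q,\xi\rangle|$.

\begin{lem}\label{BarrierLem}
There are positive constants $c,C,C_0,C_1,R_0$, depending only on $n$, so that the admissible functions
$$
\psi_{\xi,r}=C_0b(1+\tau^{1/2}),\qquad\tilde\psi_{\xi,r}=\psi_{\xi,r}+C_1h_p^{-k}
$$
have the following properties.
\begin{enumerate}
\item Both are greater than $1$ on $\{\eta\in\Sp:d_o(\xi,\eta)\leq r\}$.
\item On a compact set $K\subset\mathbb B$, $\psi_{\xi,r}\leq C_Kr^N$ and $\tilde\psi_{\xi,r}\leq C_Kr^k$.
\item If $\mathcal T$ is the $R_0$-neighborhood of the segment from $o$ to $p$, then for every $S$,
$$
\Delta_S\psi_{\xi,r}\leq-cb\tau^{1/2}+Ch_p^{-N}\mathbf 1_{\mathcal T},\qquad\Delta_S\tilde\psi_{\xi,r}<0 .
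$$
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) follow from the formulas. Move a given point $q$ to the center of the ball, and let $o',p'$ be the images of $o,p$. At $q$ we then have $a_o=-o'$, $a_p=-p'$ and $\tau^2=|1-\langle o',p'\rangle|\leq2$. Hence $|a_o-a_p|^2\leq2\tau^2$. By \eqref{Hess}, the gradient and Hessian of $\log(h_o/h_p)$ are $O(\tau)$. Now $b$ is a constant times a power of $h_o/h_p$, and $b\tau^{1/2}$ is $h_o^{-1/2}$ times such a function. This gives admissibility. Since $\Delta_Sh_o^{-1/2}\leq-\frac14h_o^{-1/2}$ by \eqref{Power}, it also gives
$$
\Delta_S\big(b(1+\tau^{1/2})\big)\leq b\tau^{1/2}\big(-\tfrac14+C\tau^{1/2}\big).
$$
The last factor is at most $-\frac18$ unless $\tau\geq\tau_0(n)>0$. Where $\tau\geq\tau_0$, we have $b\leq Ch_p^{-N}$ and $\rho_o+\rho_p\leq\rho_o(p)+C$. By thinness of triangles, such points lie in $\mathcal T$ for a suitable $R_0$. The last inequality follows from \eqref{Super} for large $C_1$, as $N\geq k+2$.
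\end{proof}

\section{Asymptotic behavior of minimal submanifolds in $\CH$}

In this section we prove Theorem \ref{main1}. Choose $\infty\notin\Gamma$. A \emph{blow-up sequence} is a sequence $\Sigma_j=\Sigma_{\xi_j,r_j}$ with $\Gamma\ni\xi_j\to\xi$ and $r_j\to0$. For such a sequence we write $\Pi=\Pi_\xi$.

\subsection{Blow-ups along the boundary}

\begin{lem}\label{ConfineLem}
For any blow-up sequence, all limit points in $\CH$ of the sets $\spt\Sigma_j$ lie in $\Pi^+$. Moreover, $\dist(q,\Gamma\times(0,\infty))\to0$ as $q\in\spt\Sigma$ tends to $\Gamma$.
\end{lem}
\begin{proof}
Suppose first that $o\in\spt\Sigma$ and that $\Lambda(\Sigma)$ lies in a $d_o$-ball of radius $r$ about $\eta$. The maximum principle gives $\tilde\psi_{\eta,r}\geq1$ on $\spt\Sigma$, and so $1\leq Cr^k$. By invariance, the $d_q$-diameter of $\Gamma$ is bounded below uniformly for $q\in\spt\Sigma$. Hence, each such $q$ is within a fixed distance of a geodesic with both ends on $\Gamma$.

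Pass to a subsequence so that $\spt\Sigma_j$ converges locally to a closed set $A$. By \eqref{GammaBlowup}, $f=\dist(\cdot,\Pi^+)$ is bounded on $A$. As $\Pi^+$ is convex and the curvature is at most $-1$, $\Delta_Sf\geq k\tanh f$ where $f>0$. Suppose $\sup_Af>0$. For small $\epsilon$, $f-\epsilon\log h_o$ attains its maximum over $A$ at a point where $f\geq\frac12\sup_Af$, and there $\Delta_S(f-\epsilon\log h_o)>0$ for all $S$. After making the maximum strict, we obtain nearby local maxima on $\spt\Sigma_j$. This contradicts the maximum principle.

Finally, ideal triangles with a vertex at $\infty$ are thin, so $\spt\Sigma$ lies a bounded distance from $\Gamma\times(0,\infty)$. The second claim now follows from the first and \eqref{GammaBlowup}.
\end{proof}

The doubling estimate in the next proof is a version of those in \cite{CMconf,JX2}.

\begin{lem}\label{ConstLem}
To each component $\Gamma'$ of $\Gamma$ there corresponds $Q\in\{1,2,\ldots,\infty\}$ with the following properties.
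\begin{enumerate}
\item $\theta\equiv Q$ on $\Gamma'$. If $Q<\infty$, every blow-up sequence along $\Gamma'$ converges to $Q\Pi^+$.
\item If $\U\subset\N\times[0,\infty)$ is a small neighborhood of a point of $\Gamma'$, then $\int_{\Sigma\cap\U}y^{k+\delta}<\infty$ for every $\delta>0$. If $Q=\infty$, then $\delta\int_{\Sigma\cap\U}y^{k+\delta}\to\infty$ as $\delta\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a blow-up sequence and $R>1$, and let
$$
w=\cosh(R+1)-h_o+K\dist(\cdot,\Pi^+)^2 .
$$
On the compact set $\Pi^+\cap(\bar B_{R+2}(o)\setminus B_1(o))$, the field $\nabla w$ is non-zero and tangent to $\Pi^+$. An $m$-plane $S$ orthogonal to it has $\Delta_S\dist(\cdot,\Pi^+)^2\geq2$, and so $\Delta_Sw>0$ if $K$ is large. By compactness, there is a $K'$ with $\Delta_Sw+K'|\nabla^\top w|^2\geq c>0$ near this set, for all $S$. Hence, for a large power $l$, $\Delta_S(w_+^l)\geq cw_+^{l-1}$ there. By Lemma \ref{ConfineLem}, for large $j$ the function $w_+^l$ has compact support in $\spt\Sigma_j\cap B_{R+2}(o)$. Integrating $\Delta_{\Sigma_j}(w_+^l)$ gives
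$$
\|\Sigma_j\|(B_R(o))\leq C_R\|\Sigma_j\|(B_1(o)).
$$

Let $f(\xi,r)=F_1(\Sigma,(\xi,r))$. By this estimate and the constancy theorem, $\Sigma_j/f(\xi_j,r_j)\to\Pi^+$ if the denominators are positive, and $\Sigma_j\to0$ if they vanish. By the compactness theorem for integral varifolds, every finite limit value of $f$ as $r\to0$ is an integer. The set of limit values in $[0,\infty]$ is connected, because $f$ is continuous and $\Gamma'\times(0,r]$ is connected. So it is a single value $Q$. If $Q=0$, the bound $\Theta_R\geq1$ on $\spt\Sigma$ and Lemma \ref{ConfineLem} would give $\Gamma'\cap\Lambda(\Sigma)=\emptyset$. This proves (1).

The same convergence shows that $f(\xi,r/2)/f(\xi,r)\to1$ uniformly in $\xi$. Thus $f\leq C_\delta r^{-\delta}$ for every $\delta>0$. The part of $\spt\Sigma\cap\U$ where $y$ is comparable to $r$ is covered by $Cr^{-k}$ unit balls centered on $\Gamma'\times(0,\infty)$. Also, $\U$ contains $cr^{-k}$ disjoint balls of radius two centered on $\Gamma'\times\{r\}$. Summing over dyadic $r$ proves (2).
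\end{proof}

\subsection{An approximate solution}
Fix a point of $\Gamma$. After an isometry, it is the origin and $\Pi_0=\R^k$. Let $x$ denote the orthogonal projection of $z$ to $\R^k$. Given a small $\epsilon>0$, write $\Gamma$ near the origin as a graph $\gamma(x)=(z(x),t(x))$ over $|x|<10r_0$, with $z(x)-x$ being $\epsilon$-Lipschitz. Let $\varphi_y$ be a radial mollifier supported in the ball of radius $y$. On $D=\{|x|<r_0,\ 0<y<r_0\}$ define
$$
\hat G(x,y)=\big((\gamma*\varphi_y)(x),y\big),\qquad
\beta(x,y)^2=\inf_{\ell\ \mathrm{affine}}\ y^{-k-2}\int_{|x'-x|<3y}|z-\ell|^2dx',
$$
and let $M=\hat G(D)$. We have $\beta\leq C\epsilon$, and $\beta\leq Cy$ when $\Gamma$ is $C^2$. Dorronsoro's theorem \cite{Do}, applied to a Lipschitz extension of $z(x)-x$, states that for all $x_0$ and $r$,
\begin{equation}\label{Carleson}
\int_{D\cap\{|x-x_0|<r,\ y<r\}}\beta^2\,\frac{dx\,dy}y\leq C\epsilon^2r^k .
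\end{equation}

Translations and dilations are affine in $(z,t)$, so the construction of $M$ commutes with them. In particular, $M$ converges smoothly to $\Pi^+$ along blow-up sequences. Let $\dd=\dist(\cdot,M)$. By Lemma \ref{ConfineLem}, there is a compact neighborhood $\U$ of the origin so that, on $\spt\Sigma\cap\U$, $\dd$ is small, $\dd\to0$ as $y\to0$, and $\dd^2$ is smooth with bounded first and second derivatives. Lemmas \ref{MollLem} and \ref{DistLem} give, at these points and for every $S$,
\begin{equation}\label{DistIneq}
\Delta_S\dd^2\geq3\dd^2+c\,e_\infty(S)-C\beta^2 .
\end{equation}
Here $\beta$ is evaluated at the nearest point of $M$, and $c,C$ depend only on $n$.

\begin{prop}\label{FiniteProp}
In Lemma \ref{ConstLem}, $Q<\infty$.
\end{prop}
\begin{proof}
Define
$$
\mathcal B(q)=\int_D\beta(x,y)^2\,h_{\hat G(x,y)}(q)^{-k}\,\frac{dx\,dy}{y^{k+1}} .
$$
If $q$ has coordinates $(x',y')$, then \eqref{Siegel} and a dyadic decomposition using \eqref{Carleson} give
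$$
\mathcal B(q)\leq C\int_D\frac{y'^k\beta^2}{(|x-x'|+y+y')^{2k}}\frac{dx\,dy}y\leq C\epsilon^2\sum_{i\geq0}2^{-ik}.
$$
Also, $|\nabla\mathcal B|+|\nabla^2\mathcal B|\leq C\mathcal B$. Let $q\in\spt\Sigma\cap\U$ have nearest point $\hat G(x_1,y_1)$ in $M$. On the region $|x-x_1|<y_1$, $2y_1<y<3y_1$, we have $\beta(x,y)\geq c\beta(x_1,y_1)$, and $\hat G(x,y)$ is a bounded distance from $q$. So \eqref{Super} gives $\Delta_S\mathcal B\leq-c\beta(x_1,y_1)^2$.

Combining this with \eqref{DistIneq}, we find $K_1,K_2$, depending only on $n$, so that
$$
w=2-K_1\dd^2+K_2\mathcal B\quad\mbox{satisfies}\quad\Delta_Sw\leq-6m\,e_\infty(S)
$$
on $\spt\Sigma\cap\U$. Taking $\epsilon$ and then $\U$ small ensures $1\leq w\leq3$ there.

For $0<\delta\leq1$, \eqref{Power} gives $\Delta_Sy^{k+\delta}\geq(k\delta-2me_\infty)y^{k+\delta}$. Let $\phi\geq0$ be smooth in $(z,t,y)$, supported in the interior of $\U$, and equal to one near the origin. The integrability in Lemma \ref{ConstLem}(2) allows us to cut off in $\log y$ and integrate by parts. Thus,
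$$
\int_\Sigma\phi w(k\delta-2me_\infty)y^{k+\delta}\leq\int_\Sigma y^{k+\delta}\Delta_\Sigma(\phi w)\leq-6m\int_\Sigma\phi\,e_\infty y^{k+\delta}+C\int_{\Sigma\cap\U}y^{k+1}.
$$
Hence $\delta\int_\Sigma\phi\,y^{k+\delta}$ is bounded as $\delta\to0$, and so $Q<\infty$ by Lemma \ref{ConstLem}(2).
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{main1}]
Item (1) is Lemma \ref{ConstLem} and Proposition \ref{FiniteProp}. For the rest, we work near the origin as above.

If $\Sigma$ is a weakly $C^1$-asymptotically regular submanifold, then the map $(x,y)$ is injective on $\Sigma$ near the origin. Applying the area formula to this map and using $\Sigma_{0,r}\to Q\Pi_0^+$ gives $Q=1$.

Conversely, let $Q=1$. By Allard's theorem, blow-up sequences converge smoothly. Together with Lemma \ref{ConfineLem}, this shows that near the origin $\Sigma$ is a smooth graph $G(x,y)=(\tilde z,\tilde t,y)$ with multiplicity one. It also shows that, as $(x,y)\to(x_0,0)$,
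$$
(\tilde z,\tilde t)\to\gamma(x_0),\qquad D_x\tilde z\to Dz(x_0),\qquad\partial_y\tilde z\to0,\qquad G^*\alpha=o(y).
$$
Since
\begin{equation}\label{dt}
d\tilde t=\omega(\tilde z,d\tilde z)+G^*\alpha,
\end{equation}
$G$ is $C^1$ up to $y=0$. This proves (2).

Now suppose that $\Gamma$ is $C^2$ and $Q=1$. We first claim that $\dd\leq Cy$ on $\Sigma$ near the origin. For $x_0$ near $0$, we have $\Delta_S|x-x_0|^2\leq|x-x_0|^2+C_2y^2$. By \eqref{Power}, $\Delta_Sy^2\leq2y^2$. Hence $f=|x-x_0|^2+(C_2+1)y^2$ satisfies $\Delta_Sf\leq3f-y^2$. By \eqref{DistIneq} and $\beta\leq Cy$, for large $K$ we have
$$
\Delta_S(\dd^2-Kf)>3(\dd^2-Kf)\quad\mbox{on }\spt\Sigma\cap\U .
$$
For $K$ large and independent of $x_0$, $\dd^2-Kf$ is negative where $\spt\Sigma$ meets the boundary of $\U$. Its upper limit as $y\to0$ is non-positive. So $\dd^2\leq Kf$ by the maximum principle, and setting $x=x_0$ proves the claim.

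Let $(x_j,y_j)\to(x_0,0)$. Denote by $\gamma_j$, $G_j$ and $\hat G_j$ the graphs of the images of $\Gamma$, $\Sigma$ and $M$ under $\iota_{\gamma(x_j),y_j}$. Put $G^0_j(x,y)=(Dz(x_j)x,0,y)$, which parametrizes a totally geodesic submanifold. By Taylor's theorem and $dt=\omega(z,dz)$, the maps $(\gamma_j-(Dz(x_j)x,0))/y_j$ converge locally uniformly to a polynomial determined by $Dz(x_0)$ and $D^2z(x_0)$. Hence $(\hat G_j-G_j^0)/y_j$ converges smoothly to a field $\hat Y$ that depends only on $x_0$.

By the claim, $G_j-G^0_j=O(y_j)$ locally uniformly. Both maps solve the minimal surface system, so by interior estimates $(G_j-G_j^0)/y_j$ subconverges smoothly to a field $Y$ along $\Pi^+$, where $\Pi=\Pi_{\gamma(x_0)}$. Its normal part is a Jacobi field, and the claim gives $|(Y-\hat Y)^\perp|\leq Cy$ on all of $\Pi^+$.

We show that $Y$ depends only on $x_0$. Let $w$ be the normal part of the difference of two such limits. It is a Jacobi field with $|w|\leq Cy$. As the curvature is at most $-1$, $\Delta|w|\geq m|w|$ where $w\neq0$. On $\Pi^+$, the function $f_1=h_o+y^{3/2}$ satisfies $\Delta f_1<mf_1$, and $|w|/f_1\to0$ at infinity. So $|w|/f_1$ has no positive maximum, and $w=0$. The difference of the two limits is therefore tangent to $\Pi^+$. It has no $x$ or $y$ component, so it vanishes.

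Evaluating at $(0,1)$ shows that $D^2\tilde z(x_j,y_j)$ and $\partial_y\tilde z(x_j,y_j)/y_j$ have limits that depend only on $x_0$. Thus both extend continuously to $y=0$. Since $(G_j^0)^*\alpha=0$, we have $G_j^*\alpha=O(y_j)$ in $C^1_{loc}$. Scaling back, the coefficients of $G^*\alpha$ are $O(y^2)$ and their first derivatives are $O(y)$. By \eqref{dt}, $G$ is $C^2$ up to $y=0$ as a function of $(x,y)$. For the same reasons, $(\tilde z,\tilde t)$ is $C^1$ up to $y=0$ as a function of $(x,y^2)$, and in these coordinates $G^*\alpha$ vanishes at $y=0$. This proves (3).
\end{proof}

\section{Colding-Minicozzi entropy in $\CH$}

In this section $\Sigma$ is arbitrary. We construct a measure $\mu$ on $\Sp$ that records the volume growth of $\Sigma$, in the manner of a Patterson-Sullivan measure. We bound it by $C\theta\,\Hm_o^k$ and then identify it by blowing up. Put $u=h_o^{-k}/k$ and
$$
\sigma=-\Delta_\Sigma u\,\|\Sigma\|=h_o^{-k}(mh_o^{-2}+e_o)\|\Sigma\| .
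$$

\subsection{The measure at infinity}

\begin{lem}\label{MuLem}
One has $\lambda_{\mathbb{CH}}[\Sigma]=\sup_p\Theta_\infty(p)$ and $\sigma(\mathbb B)=|\Sp^k|\Theta_\infty(o)$. If $\sigma(\mathbb B)<\infty$, there is a finite measure $\mu$ on $\Sp$ so that, for every $\chi\in C_c(\R)$,
\begin{equation}\label{MuLimit}
\chi(\rho_o-L)h_o^{-k}\|\Sigma\|\rightharpoonup\Big(\int\chi\Big)\mu\quad\mbox{on $\bar{\mathbb B}$ as $L\to\infty$.}
\end{equation}
Moreover, for admissible $\phi$,
\begin{equation}\label{Green}
\int\phi\,d\mu-\int\phi\,d\sigma=\int_\Sigma h_o^{-k}g(\nabla\phi,a_o^\top)=\int_\Sigma u\,\Delta_\Sigma\phi .
\end{equation}
Finally, $\spt\mu=\Lambda(\Sigma)$ and, for all $p$,
\begin{equation}\label{Poisson}
|\Sp^k|\Theta_\infty(p)=\int P(p,\cdot)^k\,d\mu .
\end{equation}
\end{lem}
\begin{proof}
The heat kernel is radially decreasing and has integral one on $\mathbb H^m$. So $\int_\Sigma K(\tau,\rho_p)$ is the average of $\Theta_R(p)$ against the probability measure $-\partial_RK(\tau,R)v(R)\,dR$. These measures escape to infinity as $\tau\to\infty$. The first claim follows from monotonicity.

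Let $\chi\geq0$ have integral one, and put $\chi_L=\int_{\rho_o-L}^\infty\chi$. Testing stationarity with $\phi\chi_L\nabla u$ gives
\begin{equation}\label{Flux}
\int\phi\chi_L\,d\sigma+\int_\Sigma\chi_Lh_o^{-k}g(\nabla\phi,a_o^\top)=\int_\Sigma\phi\,\chi(\rho_o-L)h_o^{-k}\tanh\rho_o\,|\nabla^\top\rho_o|^2 .
\end{equation}
Note that $0\leq1-\tanh\rho_o|\nabla^\top\rho_o|^2\leq h_o^{-2}+e_o$. Taking $\phi=1$ yields
$$
\int\chi_L\,d\sigma\leq\int_\Sigma\chi(\rho_o-L)h_o^{-k}\leq\int\big(\chi_L+\chi(\rho_o-L)\big)d\sigma .
$$
So the middle term tends to $\sigma(\mathbb B)$, whether or not this is finite. This gives the second claim.

If $\sigma(\mathbb B)<\infty$, then $h_o^{-k-1/2}$ is integrable on $\Sigma$. Letting $L\to\infty$ in \eqref{Flux} proves \eqref{MuLimit} and the first equality in \eqref{Green}. Testing with $\chi_Lu\nabla\phi$ proves the second. The function $\rho_p-\rho_o$ extends continuously to $\Sp$ and \eqref{MuLimit} holds for all $\chi$, so
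$$
\int_\Sigma\chi(\rho_p-L)h_p^{-k}\to\int P(p,\cdot)^kd\mu,
$$
which is \eqref{Poisson}. The right side of \eqref{Poisson} tends to zero as $p$ tends to a point of $\Sp\setminus\spt\mu$, while $\Theta_\infty\geq1$ on $\spt\Sigma$. Hence $\Lambda(\Sigma)\subset\spt\mu$. The reverse inclusion follows from \eqref{MuLimit}.
\end{proof}

\subsection{A covering argument}
In the notation of Lemma \ref{BarrierLem}, put $\mathcal E(\xi,r)=\int_{\Sigma\cap\mathcal T}u\,h_p^{-N}$ and $R_1=R_0+1$. Covering $\mathcal T$ by the balls $B_{R_1}(c_\xi(i))$ gives
$$
\mathcal E(\xi,r)\leq Cr^N\sum_{0\leq i\leq\log(1/r)}e^{(N-k)i}\,\Theta_{R_1}(c_\xi(i)).
$$
Consequently,
\begin{equation}\label{Error}
\mathcal E(\xi,r)\leq CAr^k+C_jr^N\quad\mbox{if $\Theta_{R_1}(c_\xi(i))\leq A$ for all integers $i\geq j$.}
\end{equation}
Here $C$ depends only on $n$, and $C_j$ only on $j$ and $\Sigma$.

\begin{prop}\label{CoverProp}
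There is a $C=C(n)$ so that $\sigma(\mathbb B)\leq C\int\theta\,d\Hm^k_o$. If $\sigma(\mathbb B)<\infty$, then $\mu\leq C\theta\,\Hm^k_o$ as measures.
\end{prop}
\begin{proof}
Let $Z\subset\Sp$ be compact with $I=\int_Z\theta\,d\Hm^k_o<\infty$. Let $K\subset\mathbb B$ be compact and $\epsilon>0$. We construct an admissible $f\geq0$ with
\begin{equation}\label{Goal}
f>1\mbox{ on }Z,\qquad f\leq\epsilon\mbox{ on }K,\qquad\int_\Sigma u(\Delta_\Sigma f)_+\leq CI+\epsilon .
\end{equation}

The set $Z\cap\{\theta=\infty\}$ is $\Hm^k_o$-null. Cover it by open balls, with centers $\xi_i$ and radii $r_i$, so that $\sum r_i^k$ is as small as we wish. To these balls assign the functions $\tilde\psi_{\xi_i,r_i}$, which contribute nothing to the integral in \eqref{Goal}.

At any other point of $Z$, the hypothesis of \eqref{Error} holds for some $j$. If $2^l\leq\theta(\xi)<2^{l+1}$ with $l\in\mathbb Z$, it holds with $A=2^{l+1}$. If $\theta(\xi)=0$, it holds with $A=0$, because $\Theta_1\geq1$ on $\spt\Sigma$. Split these points into countably many disjoint Borel sets $Z'$ on which $A$ and $j$ are constant.

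Cover each $Z'$ by open balls centered on it, and assign to them the functions $\psi_{\xi_i,r_i}$. If $A=0$, we may make $\sum r_i^N$ as small as we wish, since $N>2n+2$. If $A>0$, then $\Hm_o^k(Z')<\infty$. We may then make $\sum r_i^k$ exceed $C\Hm^k_o(Z')$ by as little as we wish, with radii so small that $\sum r_i^N$ is also as small as we wish. Choose all the errors to be summable with small total, pass to a finite subcover of $Z$, and let $f$ be the sum of the assigned functions. Lemma \ref{BarrierLem} and \eqref{Error} give \eqref{Goal}.

For the first claim take $Z=\Sp$, so that $\{f<1\}$ is bounded in $\CH$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $0\leq\Phi'\leq1$. Integrating by parts,
$$
\int\Phi(1-f)\,d\sigma=-\int_\Sigma u\,\Delta_\Sigma\Phi(1-f)\leq\int_\Sigma u(\Delta_\Sigma f)_+ .
$$
Letting $\Phi(s)$ increase to $s_+$ gives $(1-\epsilon)\sigma(K)\leq CI+\epsilon$, which proves the claim.

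For the second claim, let $\Phi\leq2$ be smooth, concave and non-decreasing, with $\Phi(s)=s$ for $s\leq1$. Applying \eqref{Green} to $\Phi(f)$ gives
$$
\mu(Z)\leq\epsilon\sigma(K)+2\sigma(\mathbb B\setminus K)+CI+\epsilon .
$$
Let $\epsilon\to0$, let $K$ exhaust $\mathbb B$, and use the inner regularity of $\mu$.
\end{proof}

\subsection{Blow-ups at almost every point}
Assume that $\sigma(\mathbb B)<\infty$. By Proposition \ref{CoverProp}, $\mu\ll\Hm^k_o$. We work in the Siegel model, with $\bar\mu=\kappa^{-k}\mu$ and with $\Hm^k=\kappa^{-k}\Hm^k_o$, the Hausdorff measure of $d_\N$. Let $\bar\mu_{\xi,r}=r^{-k}(\iota_{\xi,r})_\#\bar\mu$.

We recall from \cite[2.10.19]{Fe} that the upper $k$-density of a finite Borel measure on a metric space is finite $\Hm^k$-almost everywhere, and vanishes $\Hm^k$-almost everywhere on any Borel set of measure zero. Since $P(c_\xi(\log\frac1r),\eta)\leq Cr/(r^2+d_o(\xi,\eta)^2)$, \eqref{Poisson} gives
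\begin{equation}\label{Upper}
\theta(\xi)\leq\limsup_{s\to\infty}\Theta_\infty(c_\xi(s))\leq C\limsup_{r\to0}r^{-k}\mu(\{d_o(\xi,\cdot)<r\}).
\end{equation}
The last step of the next proof is a connectedness argument of the kind introduced by Preiss \cite{Pr}.

\begin{prop}\label{TangentProp}
For $\mu$-almost every $\xi$, $\theta(\xi)$ is a positive integer, and every sequence $r_j\to0$ has a subsequence along which
$$
\Sigma_{\xi,r_j}\to\theta(\xi)\Pi^+\quad\mbox{and}\quad\bar\mu_{\xi,r_j}\rightharpoonup\theta(\xi)\Hm^k|_{\Pi\times\{0\}}
$$
for some isotropic $k$-plane $\Pi$.
\end{prop}
\begin{proof}
For positive rational numbers $A,R,r'$, consider the closed sets
$$
E=\{\eta\in\N:F_R(\Sigma,(\eta,y))\geq A\mbox{ for all }y\leq r'\}.
$$
By the density theorems and Proposition \ref{CoverProp}, $\mu$-almost every $\xi$ has the following properties.
\begin{enumerate}
\item[(a)] $\theta(\xi)>0$, and the upper $k$-density of $\mu$ at $\xi$ is finite.
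\item[(b)] $\sigma(\{(\eta,y):d_\N(\xi,\eta)+y<r\})=o(r^k)$.
\item[(c)] $\mu(\{d_\N(\xi,\cdot)<r\}\setminus E)=o(r^k)$ for each of the sets $E$ that contains $\xi$.
\end{enumerate}
Fix such a $\xi$. By (a) and \eqref{Upper}, the varifolds $\Sigma_{\xi,r}$ have locally bounded mass as $r\to0$. Call their subsequential limits \emph{tangents}. These are stationary integral varifolds, and the set of them is closed and invariant under dilations.

\emph{Step 1: tangents are cylinders.} Let $W=\lim\Sigma_{\xi,r_j}$. Since $\iota_{\xi,r_j}(o)\to\infty$, (b) implies that $e_\infty=0$ almost everywhere on $W$. Thus $\partial_y$ is tangent to $W$, $\alpha$ vanishes on $W$, and $\Delta_Wy^k=0$. Testing stationarity with $\phi(z,t)\chi(y)\nabla y^k$ gives $\int_W\phi\,\chi'y^{k+1}=0$. Hence, for a Radon measure $\nu$ on $\N$,
$$
\|W\|=\nu\otimes y^{-k-1}dy,\qquad\spt W=\spt\nu\times(0,\infty).
$$

\emph{Step 2: $\bar\mu_{\xi,r_j}\rightharpoonup\nu$.} Apply \eqref{Green} to $\psi_{\xi,r}\geq0$ and use Lemma \ref{BarrierLem}(3). This gives
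$$
c\int_\Sigma u\,b\,\tau^{1/2}\leq\int\psi_{\xi,r}\,d\sigma+C\mathcal E(\xi,r)\leq Cr^k .
$$
The last inequality uses (b) on dyadic annuli, together with \eqref{Error} and $\theta(\xi)<\infty$. After rescaling, it says that the integral of $y^{k+1/2}$ over the part of $\Sigma_{\xi,r}$ in a fixed compact subset of $\N\times[0,\infty)$ is bounded as $r\to0$.

Let $\phi\in C_c^\infty(\N\times[0,\infty))$. Apply the first equality in \eqref{Green} to $\phi\circ\iota_{\xi,r_j}$ and divide by $(\kappa(\xi)r_j)^k$. The $\sigma$ term tends to zero by (b). The rescaled integrand on the right is $O(y^{k+1})$, so by the bound just proved the region $y<\delta$ contributes $O(\delta^{1/2})$. Therefore,
$$
\lim_j\int\phi\,d\bar\mu_{\xi,r_j}=-\int_Wy^{k+1}\partial_y\phi=\int\phi(\cdot,0)\,d\nu .
$$

\emph{Step 3: a lower density bound.} Put $\underline\theta=\inf_R\liminf_{r\to0}F_R(\Sigma,(\xi,r))$ and $Q=\lceil\underline\theta\rceil$. If $0<A<\underline\theta$ and $R$ are rational, then $\xi$ belongs to one of the corresponding sets $E$. By (c) and Step 2, every point of $\spt\nu$ is a limit of points of $\iota_{\xi,r_j}(E)$. Hence $F_R(W,\cdot)\geq A$ on $\spt W$, and so the density of $W$ is at least $\underline\theta$ there. This density is upper semicontinuous and almost everywhere an integer, so it is at least $Q$ on $\spt W$.

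If $Q\geq1$, then $F_R(W,o)\geq\underline\theta>0$ for all $R$, so $o\in\spt W$. By monotonicity, $F_R(W,o)\geq Q$ for all tangents $W$ and all $R$. Thus $\underline\theta=Q$, and this is also true when $Q=0$.

\emph{Step 4: a gap.} We claim that there is an $\epsilon\in(0,1)$ so that the following hold for every $R$ and every tangent $W$.
\begin{enumerate}
\item[(i)] If $F_R(W,o)\leq Q+\epsilon$, then $W_{0,r}\to Q\Pi^+$ as $r\to0$, for some $\Pi$.
\item[(ii)] If $F_R(W,(0,y))\leq Q+\epsilon$ for all $y\geq1$, then $W=Q\Pi^+$ for some $\Pi$.
\end{enumerate}
When $Q=0$ we read $Q\Pi^+$ as the zero varifold. In that case the hypothesis of (i) gives $0\notin\spt\nu$, and the conclusion follows. For (ii), any $\eta\in\spt\nu$ would force $\liminf_{y\to\infty}F_R(W,(0,y))\geq1$, since $\dist((\eta,y),(0,y))\to0$.

When $Q\geq1$, apply Allard's theorem to $W/Q$, using monotonicity to pass to a small radius. For $\epsilon=\epsilon(n,Q)$, it shows that $W$ is $Q$ times a smooth disk near $o$, with size and curvature bounds depending only on $n$, $Q$ and $R$. By Step 1, $\spt\nu$ is then a smooth horizontal submanifold near $0$. Now (i) follows from \eqref{GammaBlowup}. For (ii), apply the same bounds to $W_{0,y}$. They show that, within distance $cy$ of $0$, $\spt\nu$ is a graph over its tangent plane $\Pi$ with $|D^2z|\leq C/y$. Letting $y\to\infty$ and using $dt=\omega(z,dz)$ gives $W=Q\Pi^+$.

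\emph{Step 5: all tangents are flat.} Choose $R$ so that $f(r)=F_R(\Sigma,(\xi,r))$ has $Q\leq\liminf_{r\to0}f<Q+\epsilon$. By (i), there are $r_j\to0$ with $\Sigma_{\xi,r_j}\to Q\Pi^+$. Suppose that $\limsup_{r\to0}f>Q+\epsilon'$ for some $\epsilon'\in(0,\epsilon)$. Let $r_j'$ be the largest number below $r_j$ with $f(r'_j)=Q+\epsilon'$. As $\Pi^+$ is dilation invariant, $r_j/r_j'\to\infty$. A limit $W$ of $\Sigma_{\xi,r_j'}$ therefore satisfies the hypothesis of (ii) and has $F_R(W,o)=Q+\epsilon'$. This is a contradiction.

Hence $f\to Q$, and by (ii) every tangent has the form $Q\Pi^+$. It follows that $\theta(\xi)=Q$, which is positive by (a). Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By invariance, it suffices to prove the first identity for $p=o$. If $\Theta_\infty(o)=\infty$, it follows from Lemma \ref{MuLem} and Proposition \ref{CoverProp}. Otherwise, Proposition \ref{TangentProp} shows that, at almost every point, $\bar\mu$ has $k$-density $\theta\in\{1,2,\ldots\}$ and all of its tangent measures are multiples of $\Hm^k$ on horizontal subgroups.

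We now use the Marstrand-Mattila criterion of Antonelli and Merlo \cite[Theorem 1.1]{AM}. Suppose a Radon measure on a Carnot group has, almost everywhere, positive lower and finite upper $k$-density, and tangent measures that are Haar measures of homogeneous subgroups with normal complements. Their theorem says that, at almost every point, the subgroup is the same for all tangent measures. Horizontal subgroups have normal complements, so $\bar\mu$ has a unique tangent plane $\Pi_\xi$ almost everywhere.

Split $\bar\mu$-almost all of $\N$ into countably many sets on which $\Pi_\xi$ is close to a fixed plane, and on which the lower density bound and the convergence to the tangent are uniform. For nearby points $\xi,\eta$ of such a set, $\xi^{-1}\eta$ lies within a small multiple of $d_\N(\xi,\eta)$ of $\Pi_\xi\times\{0\}$. Otherwise, a ball about $\eta$ of comparable radius would carry too much mass away from the tangent plane. So projecting $z$ to the fixed plane is locally bi-Lipschitz on each set. Thus $\bar\mu$ is carried by a horizontally $k$-rectifiable set.

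By Kirchheim's theorem \cite{Ki}, a rectifiable subset of a metric space with finite $\Hm^k$ measure has density one almost everywhere. As $\bar\mu\ll\Hm^k$, it follows that $\bar\mu=\theta\,\Hm^k$ on a Borel set of full $\bar\mu$-measure. On the complement of this set, the upper density of $\mu$ vanishes $\Hm^k$-almost everywhere, and so does $\theta$ by \eqref{Upper}. Therefore,
\begin{equation}\label{Final}
\mu=\theta\,\Hm^k_o .
\end{equation}
The first identity and the structural claims now follow from Lemma \ref{MuLem}. Taking the supremum over $p$ gives the entropy formula.
\end{proof}

\subsection{The asymptotic Plateau problem}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\Gamma_L\subset\partial B_L(o)$ be the image of $\Gamma$ under $\xi\mapsto c_\xi(L)$, and let $\Sigma_L\subset\bar B_L(o)$ minimize area with boundary $\Gamma_L$. Since $\Gamma$ is horizontal, the geodesic cone over $\Gamma_L$ has area $\mathbf M(\Gamma)\int_0^L\sinh^k$, where $\mathbf M$ is Euclidean mass. By comparison with the cone and monotonicity,
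$$
\|\Sigma_L\|(\bar B_R(o))\leq\mathbf M(\Gamma)\int_0^R\sinh^k\quad\mbox{for all }R\leq L .
$$
A subsequence converges to a locally area-minimizing $\Sigma$ with $\mu(\Sp)=|\Sp^k|\Theta_\infty(o)\leq\mathbf M(\Gamma)$.

The Euclidean metric is at most $h_o^{-2}g$, so the Euclidean mass of $\Sigma_L$ outside $B_R(o)$ is $O(e^{-R})$, uniformly in $L$. Hence $\partial\Sigma=\Gamma$ in $\bar{\mathbb B}$, and the slices of $\Sigma$ by $\partial B_R(o)$ converge to $\Gamma$ in the flat topology. Lower semicontinuity of mass, the coarea inequality and \eqref{MuLimit} give $\|\Gamma\|\leq\mu$. Comparing total masses yields $\mu=\|\Gamma\|$. The first claim follows from \eqref{Final} and Lemma \ref{MuLem}.

Now let $\Gamma$ be a closed $C^1$ submanifold and let $\Sigma$ be any minimizer as in the statement. Near a point of $\Gamma$, the constancy theorem shows that $\Sigma$ projects with degree $\pm1$ under $(x,y^2)$. By Theorem \ref{main1}(1), its blow-ups have locally bounded mass. Their limit is supported in $\Pi^+$ and has degree $\pm1$. Minimizers converge without loss of mass, so $Q=1$.
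\end{proof}

\appendix
\section{Geometric computations}

We prove the two estimates behind \eqref{DistIneq}. For related uses of Dorronsoro's theorem in the Heisenberg group, see \cite{CFZ}.

\begin{lem}\label{MollLem}
At $\hat G(x,y)$, the second fundamental form $\mathbf A_M$ satisfies $|\mathbf A_M|^2+e_\infty(TM)\leq C\beta(x,y)^2$.
\end{lem}
\begin{proof}
After a translation and a dilation, $(x,y)=(0,1)$ and $z=\ell+\zeta$ on the ball $\{|x|<3\}$. Here $\ell$ is linear and close to the inclusion of $\R^k$, and $\|\zeta\|_{L^2}=\beta$. From $dt=\omega(z,dz)$ we obtain
$$
d\big(t-\omega(\ell,\zeta)\big)=\omega(\ell,d\ell)+\omega(\zeta,dz+d\ell).
$$
The last term is $O(\beta)$ in $L^2$, as $|Dz|\leq2$. The left side is closed, and the exterior derivative of $\omega(\ell,d\ell)$ is the constant form $2\ell^*\omega$. Pairing with fixed test forms gives $|\ell^*\omega|\leq C\beta$.

The Poincar\'e inequality now shows that $t$ is within $C\beta$ of a constant in $L^2$, and a vertical translation makes this constant zero. The map $\ell\mapsto\ell^*\omega$ is a submersion near the inclusion, so $\ell$ is within $C\beta$ of a linear map $\ell'$ with isotropic image. Hence, near $(0,1)$, $\hat G$ is within $C\beta$ of $(\ell'x,0,y)$ in $C^2$. The latter map parametrizes a totally geodesic submanifold with $e_\infty=0$.
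\end{proof}

\begin{lem}\label{DistLem}
Let $q$ lie in a tubular neighborhood of an $m$-dimensional submanifold $M$, at distance $\dd$ from its nearest point $q'$. If $\dd$ and $|\mathbf A_M(q')|$ are small, depending on $n$, then for every $m$-plane $S$ at $q$,
$$
\Delta_S\dd^2\geq3\dd^2+c\,e_\infty(S)-C\big(|\mathbf A_M(q')|^2+e_\infty(T_{q'}M)\big).
$$
\end{lem}
\begin{proof}
Use a parallel frame along the normal geodesic from $q'$ to $q$. Let $\PP$ and $\PP^\perp$ be the projections onto $T_{q'}M$ and its complement. Let $A=\PP A\PP$ be the shape operator in the direction of the geodesic. The Jacobi equation is $Y''=\mathcal RY$, where $\mathcal R$ is constant and $\PP\mathcal R\PP\geq\PP$. If $Y(0)=\PP$ and $Y'(0)=-A+\PP^\perp/\dd$, then $\frac12\nabla^2\dd^2=\dd\,Y'(\dd)Y(\dd)^{-1}$. Expanding in $\dd$ gives
$$
\tfrac12\nabla^2\dd^2=\PP^\perp-\dd A+\dd^2B,\qquad|B|\leq C,\qquad\PP B\PP=\PP\mathcal R\PP-A^2+O(\dd).
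$$
The case $\dd=0$ follows by continuity.

Put $E=\tr_S\PP^\perp$. The projection onto $S$ differs from $\PP$ by $O(\sqrt E)$. Hence $\tr_SB\geq m-C(|A|^2+\dd+\sqrt E)$ and $|\tr_SA|\leq C|A|$. As $m\geq2$, for small $\dd$ and $|A|$ we obtain
$$
\Delta_S\dd^2\geq E+\tfrac72\dd^2-C|A|^2 .
$$
Finally, $\nabla a_\infty$ is bounded and $J$ is parallel, so $e_\infty(S)\leq C\big(E+\dd^2+e_\infty(T_{q'}M)\big)$. The two inequalities give the claim.
\end{proof}

\end{document}
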